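\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\slt}{\mathfrak{sl}(2,\C)}
\newcommand{\F}{\widehat{\mathcal{O}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\p}[1]{\frac{\partial}{\partial #1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title[Divergent linearizations of Lie algebra actions]
{Convergence and divergence of formal linearizations for Lie algebras of vector fields and for commuting pairs with nilpotent linear parts}
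\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether a Lie algebra of holomorphic vector fields that is formally linearizable at a common zero is also holomorphically linearizable. We show that this holds for all actions of a given Lie algebra only if the algebra is semisimple, which is a converse to the theorem of Guillemin, Sternberg and Kushnirenko. If the linear part is required to be a rational representation of an algebraic group, it holds exactly when the unipotent radical has dimension at most one. We also construct two commuting vector fields, with nilpotent integer matrices as linear parts, that have simultaneous formal linearizations but no convergent one.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

We consider finite dimensional Lie algebras of holomorphic vector fields near a common zero, and ask when the existence of a formal linearization implies that of a convergent one. Commuting families with nilpotent linear parts are an example, and so are the actions of the Euclidean and Poincar\'e algebras. A survey of linearization problems can be found in \cite{FM}.

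We first describe what is known. Hermann \cite{Her} proved that actions of semisimple Lie algebras are formally linearizable. That they are also holomorphically linearizable was shown by Guillemin and Sternberg \cite{GS} and by Kushnirenko \cite{Kus}; see also \cite{FPS}, and \cite{CG} for lattices of higher rank. In \cite[Section 2]{FM} the problem is posed of characterizing the Lie algebras all of whose actions are linearizable, and it is suggested to study it with conditions on the linear part. The formal side of this problem is a matter of Lie algebra cohomology. Our subject is the other side, the convergence.

For one vector field with a diagonal linear part, divergence is caused by small divisors, as in Cremer's classical examples for maps \cite{Cre}. Commuting fields with diagonal linear parts are treated under a diophantine condition in \cite{Sto}. Jordan blocks with nonzero eigenvalues are studied in \cite{DG}, \cite{YG} and \cite{MS}, and in \cite{YG} divergent solutions of the homological equations of commuting fields are found. The simultaneous linearization of commuting germs with non-diagonalizable linear parts was left as an open problem in \cite{DG}; see \cite{Rai}.

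The situation is different when all eigenvalues vanish. Using $\slt$ representations and the framework of \cite{LS}, Bonckaert and Verstringe \cite{BV} proved that one nilpotent linear part produces no small divisors, so that in this case formal linearizability implies holomorphic linearizability. See also \cite{SV}.

These results do not cover several nilpotent linear parts, nor the perfect Lie algebras that are not semisimple. In both cases the linear part is a rational representation of an algebraic group, all weights are integral, and there is no eigenvalue that could be badly chosen. We know of no earlier example of divergence in this setting. The aim of this article is to show that small divisors are nevertheless present: for \emph{every} invertible matrix $A$, the equation $f\circ A-f=g$ is hidden in the homological equations of two commuting nilpotent matrices.

We now give the precise statements. An \emph{action} of a complex Lie algebra $\g$ is a homomorphism $\xi\mapsto X_\xi$ from $\g$ to the germs of holomorphic vector fields on some $(\C^n,0)$ that vanish at $0$. A \emph{formal linearization} is a formal map $\Phi=\id+\Phi_2+\Phi_3+\ldots$ that conjugates every $X_\xi$ to its linear part. The action is \emph{holomorphically linearizable} if at least one such $\Phi$ converges. When $\g$ is the Lie algebra of a linear algebraic group $G$, we call the linear part \emph{algebraic} if it comes from a rational representation of $G$. We write $\|\cdot\|$ for the sum of the moduli of the coefficients.

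\begin{theorem}
\label{thm:lie}
Let $\g$ be a finite dimensional complex Lie algebra. Every formally linearizable action of $\g$ is holomorphically linearizable if and only if $\g$ is semisimple.
\end{theorem}

\begin{theorem}
\label{thm:group}
Let $G$ be a connected complex linear algebraic group with Lie algebra $\g$ and unipotent radical $R_u$.
\begin{enumerate}
\item If $\dim R_u\leq 1$, then every formally linearizable action of $\g$ with algebraic linear part is holomorphically linearizable.
\item If $\dim R_u\geq 2$, then for every sequence $(M_\delta)$ of positive numbers there is a formally linearizable action of $\g$ with algebraic linear part such that each of its formal linearizations satisfies $\|\Phi_\delta\|>M_\delta$ for infinitely many $\delta$.
\end{enumerate}
\end{theorem}

In the second case, therefore, not even a Gevrey linearization need exist. The linear parts used to prove this depend on a Liouville number. The next theorem shows that divergence also occurs without any such parameter.

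\begin{theorem}
\label{thm:pair}
For some $n$ there are two commuting germs of holomorphic vector fields on $(\C^n,0)$, whose linear parts are nilpotent matrices with integer entries, that are simultaneously formally linearizable but not simultaneously holomorphically linearizable.
\end{theorem}

By \cite{BV}, each linear combination of these two fields is holomorphically linearizable on its own. What is new in the three theorems is the divergence for unipotent radicals of dimension at least two, and in particular for perfect Lie algebras. The convergence in theorem \ref{thm:lie} is the result of \cite{GS} and \cite{Kus}, and that in theorem \ref{thm:group} follows from \cite{BV} by averaging. Our examples have very large dimension, and we do not know the smallest possible $n$.

The same threshold occurs in Hilbert's fourteenth problem: the invariants of a linear action of the additive group $\C$ are finitely generated \cite{Wei}, and it was recently shown that this fails for $\C^2$ \cite{H14}. We do not use these results, but our construction starts from the type of action introduced by Nagata \cite{Nag}.

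In section \ref{sec:back} we fix the notation and reduce the problem to a linear one. Section \ref{sec:repr} contains the facts on representations that we need. In section \ref{sec:construct} we realize the equation $f\circ A-f=g$ first for a large abelian group, and then for every unipotent radical that is abelian of dimension at least two. The theorems are deduced in section \ref{sec:proofs}.

\section{Background and notation}
\label{sec:back}

\subsection{Setting}
All representations are complex and finite dimensional, apart from spaces of functions. For a vector space $V$ we denote by $\F(V)$ the formal power series on $V$, and by $w_\delta$ the part of degree $\delta$ of $w\in\F(V)$. A change of basis alters $\|w_\delta\|$ by a factor of at most $C^\delta$. If $\g$ is represented on $V$, then $\xi\in\g$ acts on $\F(V)$ as the linear vector field
\[
(\xi\cdot w)(x)=-dw_x(\xi x).
\]
A vector space $U$ is also regarded as an abelian Lie algebra and as a unipotent group. A rational representation of $U$ is then a linear family of commuting nilpotent operators.

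We use the following two convergence theorems.

\begin{theorem}[\cite{GS}, \cite{Kus}]
\label{thm:GS}
Every action of a semisimple Lie algebra is holomorphically linearizable.
\end{theorem}

\begin{theorem}[\cite{BV}, Theorem 1 with $\alpha=0$]
\label{thm:BV}
A germ of holomorphic vector field at a zero that has a nilpotent linear part and is formally linearizable is holomorphically linearizable.
\end{theorem}

\subsection{Actions defined by one formal series}
All our examples are of the following form.

\begin{lemma}
\label{lem:skew}
Let $V$ be a representation of $\g$, and let $u\in\F(V)$ be of order at least $2$, with $\xi\cdot u$ convergent for all $\xi\in\g$. On $V\times\C$, with coordinates $(x,s)$, put
\begin{equation}
\label{eq:skew}
X_\xi=\xi+(\xi\cdot u)\p{s}.
\end{equation}
This is a formally linearizable action, whose linear part is the sum of $V$ and the trivial representation. Each formal linearization $\Phi$ determines a series $w\in\F(V)$ such that:
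\begin{enumerate}
\item $\xi\cdot(w-u)=0$ for all $\xi\in\g$;
\item if $b\geq1$ and $\|\Phi_j\|\leq b^{j-1}$ for $2\leq j\leq\delta$, then $\|w_j\|\leq(cb)^j$ for $j\leq\delta$, where $c\geq 1$ is an absolute constant.
\end{enumerate}
In particular $w$ converges if $\Phi$ does.
\end{lemma}

\begin{proof}
We have $X_\xi(s-u)=0$, so $(x,s)\mapsto(x,s-u(x))$ conjugates the $X_\xi$ to their linear parts. This also shows that $\xi\mapsto X_\xi$ is a homomorphism.

The last component $\varphi=s+\ldots$ of any formal linearization satisfies $X_\xi\varphi=0$. Let $w$ be the formal solution of $\varphi(x,w(x))=0$, $w(0)=0$. Then $\varphi$ is a unit times $s-w$. Hence $X_\xi(s-w)=\xi\cdot(u-w)$ is divisible by $s-w$, and since it does not depend on $s$ it vanishes.

For (2), note that $w_j$ depends only on $\Phi_2,\ldots,\Phi_j$. After a homothety we may assume $b=1$. Then, up to degree $\delta$, the series $\sum\|w_j\|t^j$ is majorized by the solution $W(t)=O(t^2)$ of $W=\sum_{j\geq2}(t+W)^j$, which converges.
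\end{proof}

\subsection{Models of a linear map}
Formal linearizations are far from unique, and we must show that all of them diverge. By lemma \ref{lem:skew}, it suffices that $u$ stay divergent after adding any formal invariant. The following definitions keep track of this.

A linear map $T:\F(V)\to\F(V')$ is called \emph{tame} if there are constants $C\geq1$ and $\kappa\in\{1,2,\ldots\}$ such that
\[
\|(Tw)_\delta\|\leq C^{\delta+1}\max_{j\leq\kappa\delta}\|w_j\|
\]
for all $w$ and $\delta$. Tame maps preserve convergence, and a composition of tame maps is tame.

\begin{definition}
\label{def:model}
Let $L$ be a reductive group, $U$ a rational $L$-module and $A\in\GL(r,\C)$. A model of $A$ over $(L,U)$ consists of a rational representation $V$ of $L\ltimes U$, an $L$-stable grading $V=V_0\oplus\ldots\oplus V_J$ with $\xi V_j\subset V_{j+1}$ for all $\xi$ in the Lie algebra $U$, and a tame map $T:\F(V)\to\F(\C^r)$, such that:
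\begin{itemize}
\item[(M1)] If $\xi\cdot w=0$ for all $\xi\in U$, then $(Tw)\circ A=Tw$.
\item[(M2)] Let $f\in\F(\C^r)$, with $f(0)=0$ and $f\circ A-f$ convergent. Then there is an $L$-invariant $u\in\F(V)$ of order at least $2$ such that $Tu=f$ and $\xi\cdot u$ converges for all $\xi\in U$.
\end{itemize}
\end{definition}

We will prove that every $A$ has a model over $(L,U)$ as soon as $\dim U\geq2$.

\section{Representations on homogeneous polynomials}
\label{sec:repr}

Let $L$ be reductive, and let $U$ be a rational $L$-module of dimension $d\geq2$ with basis $t_1,\ldots,t_d$. We add a variable $t_0$ fixed by $L$, choose an integer $e\geq1$, and put
\[
N=\Sym^e(\C t_0\oplus U)=N_0\oplus\ldots\oplus N_e,\qquad N_j=t_0^{e-j}\Sym^jU.
\]
We define elements of $\gl(N)$ by
\[
\rho(\xi)=\xi\p{t_0}\quad(\xi\in U),\qquad h=\sum_{i=1}^dt_i\p{t_i}.
\]
The $\rho(\xi)$ commute, map $N_j$ to $N_{j+1}$ and vanish on $N_e$. The operator $h$ is multiplication by $j$ on $N_j$. We give $N$ the inner product in which the monomials $t^\alpha$ are orthogonal with squared norm $\alpha!$. As in \cite{BV}, the point of this choice is that a nilpotent operator and its adjoint generate a copy of $\slt$.

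\begin{lemma}
\label{lem:weights}
\begin{enumerate}
\item An endomorphism of $N$ that commutes with $h$ and all $\rho(\xi)$ is a scalar.
\item Let $w\neq0$ be a vector in a rational representation of $\GL(N)$. Suppose that $w$ is killed by all $\rho(\xi)$, and is an eigenvector of $\id_N\in\gl(N)$ and of $h$, with eigenvalues $\sigma$ and $\omega$. Then $(d+1)\omega\geq de\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Such an endomorphism preserves the line $N_0$, and $N_0$ generates $N$ under the $\rho(\xi)$.

(2) The operators $Y_i=t_i\p{t_0}$ and $Y_i^*=t_0\p{t_i}$ are adjoint on $N$. They remain adjoint in the given representation if we choose an inner product invariant under the unitary group of $N$. Put $H_i=[Y_i,Y_i^*]=t_i\p{t_i}-t_0\p{t_0}$. Since $Y_iw=0$, we have $\langle H_iw,w\rangle=\langle Y_i^*w,Y_i^*w\rangle\geq0$. It remains to note that $H_1+\ldots+H_d=(d+1)h-de\,\id_N$ in $\gl(N)$.
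\end{proof}

The maps $\xi\mapsto\rho(\xi)\nu$ with $\nu\in N_{e-1}$ form an $L$-submodule of $\Hom(U,N_e)$. We choose an $L$-stable complement $Q$ of this submodule, and define
\[
U^{(e)}=Q^*.
\]
Its dimension satisfies
\begin{equation}
\label{eq:dim}
\dim U^{(e)}=d\dim\Sym^eU-\dim\Sym^{e-1}U\geq\binom{e+d-1}{d-1}.
\end{equation}
This is where $d\geq2$ is needed: for $d=1$ the space $U^{(e)}$ would be zero. Applying the construction twice, we obtain large multiplicities.

\begin{lemma}
\label{lem:mult}
For every $k$ there are integers $e>d+1$ and $e'>\dim U^{(e)}+1$ such that $(U^{(e)})^{(e')}$ has a quotient $B\otimes\C^k$, where $B$ is a nonzero $L$-module and $L$ acts trivially on $\C^k$.
\end{lemma}

\begin{proof}
By \eqref{eq:dim} we can fix $e>d+1$ so that $U'=U^{(e)}$ has dimension at least $\dim L+2$. Put $U''=(U')^{(e')}$. Again by \eqref{eq:dim}, $\dim U''$ grows at least like a positive multiple of $(e')^{\dim L+1}$.

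Let $\mathcal{C}\subset\C[L]$ be spanned by $1$ and the matrix coefficients of $U'$ and its dual. The matrix coefficients of $U''$ lie in the span of the products of $e'+1$ elements of $\mathcal{C}$. This span has dimension $O((e')^{\dim L})$, because its dimension is the Hilbert function of an affine variety of dimension at most $\dim L$. Matrix coefficients of non-isomorphic irreducible modules are linearly independent. So the dimensions of the distinct irreducible constituents of $U''$ add up to $O((e')^{\dim L})$, and for large $e'$ one of them has multiplicity at least $k$.
\end{proof}

\section{Construction of the models}
\label{sec:construct}

Throughout this section $A\in\GL(r,\C)$ is fixed.

\subsection{Interpolation on a triangle}
We first set up an interpolation problem in the projective plane in which $A$ appears as the monodromy around a triangle. That a bundle of degree zero on a curve of genus one can produce small divisors goes back to Arnold \cite{Arn}.

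Write $A=A_1A_2A_3$, where each $A_i$ has $r$ distinct eigenvalues. For instance, in a basis where $A$ is triangular, take for $A_1=A_2$ a general diagonal matrix. Let $a_{i,1},\ldots,a_{i,r}$ be the eigenvalues of $A_i$, let $v_{i,1},\ldots,v_{i,r}$ be corresponding eigenvectors, and let $\ell_{i,1},\ldots,\ell_{i,r}$ be the dual basis. Choose four distinct numbers $b_1,\ldots,b_4$ with product $1$, different from all these eigenvalues, and put $q(x,y)=\prod_j(x+b_jy)$. Then $q(1,0)=q(0,1)=1$.

The index $i$ is read modulo $3$. Let $P_1,P_2,P_3$ be the standard basis of $\C^3$, with coordinates $z_1,z_2,z_3$. We call the $P_i$ the \emph{vertices}, and the planes $\Sigma_i=\{z_{i+2}=0\}$ the \emph{sides}. On $\Sigma_i$ we mark the $r+4$ points $p=P_{i+1}-aP_i$, where $a$ is one of the $a_{i,m}$ or one of the $b_j$. To a marked point we attach a subspace $W_p\subset\C^r$ and a function $\mu_p$ of multi-indices $\alpha=(\alpha_1,\ldots,\alpha_r)$:
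\begin{align*}
W_p&=\C v_{i,m}, & \mu_p(\alpha)&=\alpha_m, &&\text{if $a=a_{i,m}$},\\
W_p&=\C^r, & \mu_p(\alpha)&=|\alpha|, &&\text{if $a=b_j$}.
\end{align*}

Let $\mathcal{P}_{n,\delta}$ be the space of polynomials $F(z,v)$ on $\C^3\oplus\C^r$ that are homogeneous of degree $n$ in $z$ and of degree $\delta$ in $v$. For each $i$ we expand
\[
F=\sum_{|\alpha|=\delta}F_{i,\alpha}(z)\,\ell_i(v)^\alpha .
\]
For a marked point $p\in\Sigma_i$ and $j\geq0$, let $J_p^jF$ be the family, indexed by $\alpha$, of the Taylor expansions of the $F_{i,\alpha}$ at $p$ in the chart $z_{i+1}=1$, taken modulo terms of order $\geq\mu_p(\alpha)-j$. A member with $\mu_p(\alpha)\leq j$ carries no information. We call $F$ \emph{admissible at $p$} if $J_p^0F=0$.

The next lemma is proved by removing the triangle repeatedly, as in the Horace method \cite{Hir}.

\begin{lemma}
\label{lem:horace}
Let $\delta\geq1$ and $0\leq j\leq\delta$. For each marked point $p$, let $\gamma_p$ be an arbitrary family of jets of the type $J_p^j$.
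\begin{enumerate}
\item Let $F\in\mathcal{P}_{5\delta-3j,\delta}$, and suppose that for each $p$ the jets $J_p^jF$ and $\gamma_p$ have the same restriction to the side through $p$. Then, after adding to $F$ an element of $\mathcal{P}_{5\delta-3j,\delta}$ divisible by $z_1z_2z_3$, we have $J_p^jF=\gamma_p$ for all $p$.
\item If $j\geq1$, there is an $F\in\mathcal{P}_{5\delta-3j,\delta}$ with $J_p^jF=\gamma_p$ for all $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use descending induction on $j$. For $j=\delta$ there are no conditions. Let $j<\delta$.

(1) For $p\in\Sigma_i$ the difference $\gamma_p-J_p^jF$ is divisible by $z_{i+2}$, and $z_iz_{i+1}$ does not vanish at $p$. Hence it equals $z_1z_2z_3\gamma_p'$ with $\gamma_p'$ of the type $J_p^{j+1}$. By (2) for $j+1$, there is an $F'\in\mathcal{P}_{5\delta-3j-3,\delta}$ with jets $\gamma_p'$. We add $z_1z_2z_3F'$ to $F$.

(2) For each $i$ and $\alpha$ we look for a binary form of degree $5\delta-3j$ in $z_i,z_{i+1}$ that has the prescribed jets along $\Sigma_i$ and vanishes at $P_i$ and $P_{i+1}$. Since $j\geq1$, the number of conditions is at most
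\[
|\alpha|+4(\delta-j)+2=5\delta-4j+2\leq5\delta-3j+1.
\]
So the form exists by Hermite interpolation. It is divisible by $z_iz_{i+1}$, and therefore vanishes on the other two sides. Multiplying by $\ell_i(v)^\alpha$ and summing over $i$ and $\alpha$, we get a polynomial to which (1) applies.
\end{proof}

\begin{lemma}
\label{lem:triangle}
Let $\delta\geq1$.
\begin{enumerate}
\item If $F\in\mathcal{P}_{5\delta,\delta}$ is admissible at all marked points, then $F(P_1,Av)=F(P_1,v)$.
\item Let $f$ be a form of degree $\delta$ on $\C^r$, and $g=f\circ A-f$. There is an $F\in\mathcal{P}_{5\delta,\delta}$ with $F(P_1,v)=f(v)$ such that $F$ is admissible at the marked points of $\Sigma_1$ and $\Sigma_2$, and $F+z_1^{5\delta}g$ is admissible at those of $\Sigma_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a form $\varphi$ of degree $\delta$ on $\C^r$ put
\[
\varphi^{[i]}=q(z_i,z_{i+1})^\delta\,\varphi(z_iv+z_{i+1}A_iv).
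\]
This polynomial equals $\varphi$ at $z=P_i$, and $\varphi\circ A_i$ at $z=P_{i+1}$.

The numbers $\mu_p(\alpha)$ with $p\in\Sigma_i$ add up to $5\delta$. Hence a binary form of degree $5\delta$ vanishes to these orders if and only if it is a constant multiple of $q^\delta\prod_m(z_i+a_{i,m}z_{i+1})^{\alpha_m}$. Moreover
\[
\ell_{i,m}(z_iv+z_{i+1}A_iv)=(z_i+a_{i,m}z_{i+1})\,\ell_{i,m}(v).
\]
So the jets $J_p^0F$, for all $p\in\Sigma_i$, restrict to zero on $\Sigma_i$ if and only if the restriction of $F$ to $\Sigma_i\times\C^r$ is of the form $\varphi^{[i]}$.

(1) Let $\varphi_i^{[i]}$ be the three restrictions. Comparison at the vertices gives $\varphi_{i+1}=\varphi_i\circ A_i$. Therefore $\varphi_1=\varphi_1\circ A_1A_2A_3$, and $\varphi_1=F(P_1,\cdot)$.

(2) The three polynomials
\[
f^{[1]},\qquad(f\circ A_1)^{[2]},\qquad(f\circ A_1A_2)^{[3]}-z_1^{5\delta}g
\]
agree at the vertices. They are thus the restrictions of one element of $\mathcal{P}_{5\delta,\delta}$, namely their sum with the terms in each $z_i^{5\delta}$ counted only once. Now apply lemma \ref{lem:horace}(1) with $j=0$, taking $\gamma_p=0$ on $\Sigma_1$ and $\Sigma_2$, and $\gamma_p=-J_p^0(z_1^{5\delta}g)$ on $\Sigma_3$.
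\end{proof}

\subsection{A model over a large abelian group}
Nagata's construction \cite{Nag} turns conditions of multiplicity into conditions of invariance. See also \cite{Muk}, and \cite{DoG} for multiplicities along linear subspaces. We use it here for polynomials that satisfy the conditions only approximately.

\begin{proposition}
\label{prop:nagata}
For some $k$ there is a model of $A$ over $(\{1\},\C^k)$ with $J=1$.
\end{proposition}

\begin{proof}
Put $E=\C^3\oplus\C^r$ and $E_p=\C p\oplus W_p$. These subspaces span $E$. By the degree of a polynomial $F$ along $E_p$ we mean the degree of $x\mapsto F(x_0+x)$ on $E_p$, for general $x_0\in E$. A term of order $o$ in the expansion of $F_{i,\alpha}$ at $p$ contributes to $F\in\mathcal{P}_{5\delta,\delta}$ a monomial of degree $5\delta-o+\mu_p(\alpha)$ along $E_p$, in the coordinates $z_{i+1}$, $z_i+az_{i+1}$, $z_{i+2}$, $\ell_{i,m}$. Consequently
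\begin{equation}
\label{eq:adm}
\text{$F$ is admissible at $p$}\iff\text{$F$ has degree at most $5\delta$ along $E_p$}.
\end{equation}

Let $V_0$ have one coordinate $y_p$ for each marked point, and let $V_1=\bigoplus_pE_p$, with elements $x=(x_p)$. The space
\[
U=\Big\{(\xi_p)\in\bigoplus_pE_p\ \Big|\ \sum_p\xi_p=0\Big\}\cong\C^k
\]
acts on $V=V_0\oplus V_1$ by the commuting operators $\xi(y,x)=(0,(y_p\xi_p)_p)$.

We define $T$. Choose two marked points $p',p''$ of $\Sigma_1$ with $W_{p'}=\C^r$, and write $P_1=a'p'+a''p''$. For $\tau\in\C$ and $v\in\C^r$, let $\iota(\tau,v)\in V$ be the point with all $y_p=1$, with $x_{p'}=(\tau a'p',v)$ and $x_{p''}=(\tau a''p'',0)$, and with all other $x_p=0$. At this point $\sum x_p=(\tau P_1,v)$. For $w\in\F(V)$ and $\delta\geq1$, let $w^{\langle\delta\rangle}$ be the part of $w$ that has degree $5\delta$ in each pair $(y_p,x_p)$. We let $(Tw)_\delta$ be the part of degree $\delta$ in $v$ of the coefficient of $\tau^{5\delta}$ in $w^{\langle\delta\rangle}\circ\iota$, and put $(Tw)_0=0$. This map is tame.

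(M1) If $U$ kills $w$, it kills each $w^{\langle\delta\rangle}$. When all $y_p=1$, this polynomial is invariant under the translations by $U$, and so it equals $F(\sum x_p)$ for a polynomial $F$ on $E$. The degree of $F$ along each $E_p$ is at most $5\delta$. Since the $E_p$ are preserved when $z$ and $v$ are scaled separately, the same holds for the component $F'$ of $F$ in $\mathcal{P}_{5\delta,\delta}$. Now $(Tw)_\delta=F'(P_1,\cdot)$, which is invariant under $A$ by \eqref{eq:adm} and lemma \ref{lem:triangle}(1).

(M2) For $F\in\mathcal{P}_{5\delta,\delta}$ consider the Laurent polynomial
\[
F^\sharp=\Big(\prod_py_p\Big)^{5\delta}F\Big(\sum_p\frac{x_p}{y_p}\Big).
\]
It is killed by $U$, and has degree $5\delta$ in each pair $(y_p,x_p)$ and degree $6\delta$ in $x$. By \eqref{eq:adm}, it contains no negative power of $y_p$ if $F$ is admissible at $p$.

Let $f$ be as in (M2) and $g=f\circ A-f$. For $\delta\geq1$ take the polynomial $F$ that lemma \ref{lem:triangle}(2) gives for $f_\delta$. Write $F^\sharp=u^\delta+\Pi^\delta$, where $\Pi^\delta$ collects the monomials with a negative exponent. Each monomial of $\Pi^\delta$ contains a negative power of some $y_p$ with $p\in\Sigma_3$. This has two consequences.

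First, the monomial involves $x_p$, so that $\Pi^\delta\circ\iota=0$ and $u^\delta\circ\iota=\tau^{5\delta}f_\delta(v)$. Hence $u=\sum_{\delta\geq1}u^\delta$ satisfies $Tu=f$.

Second, the monomial does not occur in $(F+z_1^{5\delta}g_\delta)^\sharp$. Therefore
\[
\|\Pi^\delta\|\leq\|(z_1^{5\delta}g_\delta)^\sharp\|\leq C^\delta\|g_\delta\|.
\]
Since $\xi\cdot u^\delta=-\xi\cdot\Pi^\delta$, we get $\|\xi\cdot u^\delta\|\leq C_\xi\,\delta\,C^\delta\|g_\delta\|$. As $g$ converges, so does $\xi\cdot u$.
\end{proof}

It is easy to add a reductive group to this model.

\begin{lemma}
\label{lem:equiv}
Let $k$ be as in proposition \ref{prop:nagata}. If the $L$-module $U$ has a quotient $B\otimes\C^k$ with $B\neq0$, then $A$ has a model over $(L,U)$.
\end{lemma}

\begin{proof}
We may assume $U=B\otimes\C^k$. Let $(V_0\oplus V_1,T)$ be the model of proposition \ref{prop:nagata}. On $V_0\oplus B^*\oplus(V_1\otimes B)$, with degrees $0,0,1$ and the natural action of $L$, we let $b\otimes\xi$ act by $(y,\beta,x)\mapsto(0,0,\xi y\otimes b)$. The map $\pi(y,\beta,x)=(y,(1\otimes\beta)x)$ to $V_0\oplus V_1$ is $L$-invariant, and
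\[
(b\otimes\xi)\cdot(u\circ\pi)=\beta(b)\,(\xi\cdot u)\circ\pi .
\]
Choose $b_0\in B$ and $\beta_0\in B^*$ with $\beta_0(b_0)=1$. Let $w^=$ be the sum of the monomials of $w$ that have the same degree in $\beta$ as in $x$, and put $(Sw)(y,x)=w^=(y,\beta_0,x\otimes b_0)$. Then $S$ is tame and $S(u\circ\pi)=u$, which gives (M2) for $TS$.

The elements of $U$ preserve the degree in $\beta$ and lower the degree in $x$ by one. So if they kill $w$, they kill $w^=$. Using $b_0\otimes\xi$ we find $\xi\cdot Sw=0$, which gives (M1) for $TS$.
\end{proof}

\subsection{Passing to a small group}
We come to the main step. We map $U$ into a much larger group, in such a way that the relevant part of an invariant of $U$ is invariant under the larger group. This is close to the notion of an epimorphic subgroup, studied by Bien and Borel \cite{BB}. What we need will follow directly from lemma \ref{lem:weights}.

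\begin{proposition}
\label{prop:transfer}
Let $d=\dim U\geq2$ and $e>d+1$. If $A$ has a model over $(L,U^{(e)})$, then it has a model over $(L,U)$.
\end{proposition}

\begin{proof}
Let $(V,T)$ be a model over $(L,U^{(e)})$. We use the notation of section \ref{sec:repr}. Let $(c_a)$ be a basis of $Q\subset\Hom(U,N_e)$, and $(\theta_a)$ the dual basis of $U^{(e)}$.

\emph{The representation.} Put
\[
\widetilde V=\bigoplus_{j=0}^J\big(V_j\otimes\Sym^jN\big)\oplus N^*,
\]
with elements $(x,\eta)$, where $x=(x_0,\ldots,x_J)$. The group $\GL(N)$ acts on the factors $\Sym^jN$ and on $N^*$, and $L$ acts on all factors. For $\theta\in U^{(e)}$ and $\nu\in N$, let $\theta\otimes\nu$ be the operator that vanishes on $N^*$ and sends $v\otimes m\in V_j\otimes\Sym^jN$ to $\theta v\otimes\nu m$. These operators commute with each other, and
\begin{equation}
\label{eq:bracket}
[Y,\theta\otimes\nu]=\theta\otimes Y\nu\qquad(Y\in\gl(N)).
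\end{equation}
We let $\xi\in U$ act on $\widetilde V$ by
\[
\rho(\xi)+D(\xi),\qquad D(\xi)=\sum_a\theta_a\otimes c_a(\xi).
\]
These operators commute, by \eqref{eq:bracket} and because $\rho(U)$ kills $N_e$. They depend $L$-equivariantly on $\xi$. Give an eigenvector of $h$ with eigenvalue $\omega$ the degree $\omega-j(e-1)$ if it lies in $V_j\otimes\Sym^jN$, and the degree $\omega$ if it lies in $N^*$. Both $\rho(\xi)$ and $D(\xi)$ raise this degree by one. After a shift of the degrees, $\widetilde V$ is a graded representation of $L\ltimes U$ as in definition \ref{def:model}.

\emph{The tame map.} For $\eta\in N^*$, let $\eta^j:\Sym^jN\to\C$ be evaluation at $\eta$, and define
\[
\pi:\widetilde V\to V,\qquad\pi(x,\eta)=\sum_j(1\otimes\eta^j)x_j .
\]
This polynomial map is surjective, $L$-equivariant and $\GL(N)$-invariant, and $\pi(0)=0$. For $u\in\F(V)$ the chain rule gives
\begin{equation}
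\label{eq:chain}
(\theta\otimes\nu)\cdot(u\circ\pi)=\eta(\nu)\,(\theta\cdot u)\circ\pi .
\end{equation}
Let $\mathcal{R}$ be the average over the unitary group of $N$, acting on $\F(\widetilde V)$. It is a tame projection onto the invariants of $\GL(N)$. Choose $\nu_0\in N$ and $\eta_0\in N^*$ with $\eta_0(\nu_0)=1$, and put
\[
(Sw)(v_0,\ldots,v_J)=(\mathcal{R}w)\big((v_j\otimes\nu_0^j)_j,\eta_0\big).
\]
By invariance under scalars, a monomial of $\mathcal{R}w$ of degree $\delta$ in $x$ has degree at most $J\delta$ in $\eta$. Hence $S:\F(\widetilde V)\to\F(V)$ is well defined and tame. We have
\begin{equation}
\label{eq:S}
S(u\circ\pi)=u,\qquad\mathcal{R}w=(Sw)\circ\pi .
\end{equation}
The first identity is clear. For the second we may take $w$ to be a polynomial. Both sides are $\GL(N)$-invariant, so it is enough to compare them at $\eta=\eta_0$. The element of $\GL(N)$ that fixes $\nu_0$ and multiplies $\ker\eta_0$ by $t$ fixes $\eta_0$. As $t\to0$, it moves $x_j$ to $((1\otimes\eta_0^j)x_j)\otimes\nu_0^j$, and the identity follows.

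We claim that $(\widetilde V,TS)$ is a model.

\emph{Property (M2).} Given $f$, let $u$ be the series provided by the model $V$. Then $u\circ\pi$ is $L$-invariant and of order at least $2$, and $TS(u\circ\pi)=f$. The operator $\rho(\xi)$ kills $u\circ\pi$, and $D(\xi)\cdot(u\circ\pi)$ converges by \eqref{eq:chain}.

\emph{Property (M1).} Suppose that $U$ kills $w$. It suffices to show that $U^{(e)}$ kills $Sw$. We may assume that $w$ lies in the space $\mathcal{W}$ of homogeneous polynomials of some fixed degree on $\widetilde V$.

Decompose $\mathcal{W}$ according to the eigenvalues $(\sigma,\omega)$ of $\id_N$ and $h$. The operator $\rho(\xi)$ adds $(0,1)$ to these eigenvalues, and by \eqref{eq:bracket} the operator $D(\xi)$ adds $(1,e)$. Both raise $\omega-(e-1)\sigma$ by one. So the components of $w$ on which this number is constant are killed by $U$ separately. Only the component with value $0$ contributes to $\mathcal{R}w$, and we may assume that
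\[
w=\sum_\sigma w^\sigma,\qquad\text{where $w^\sigma$ has eigenvalues $(\sigma,(e-1)\sigma)$.}
\]
The invariance of $w$ now reads
\[
\rho(\xi)\cdot w^\sigma+D(\xi)\cdot w^{\sigma-1}=0\qquad\text{for all $\sigma$.}
\]
If $\sigma$ is minimal with $w^\sigma\neq0$, then $\rho(U)$ kills $w^\sigma$. Lemma \ref{lem:weights}(2) gives $(d+1)(e-1)\sigma\geq de\sigma$, that is, $(e-d-1)\sigma\geq0$. Thus $w^\sigma=0$ for $\sigma<0$, and we obtain
\begin{equation}
\label{eq:two}
\rho(\xi)\cdot w^0=0,\qquad D(\xi)\cdot w^0=-\rho(\xi)\cdot w^1 .
\end{equation}

Let $\Lambda:\mathcal{W}\to N$ be any $\GL(N)$-equivariant linear map. Since $h$ and $\rho(U)$ kill $w^0$, it follows from \eqref{eq:bracket} that they commute with the endomorphism
\[
\nu\mapsto\Lambda\big((\theta_a\otimes\nu)\cdot w^0\big)
\]
of $N$. By lemma \ref{lem:weights}(1) this endomorphism is a scalar $\lambda_a$. Applying $\Lambda$ to the second equation of \eqref{eq:two} gives
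\[
\sum_a\lambda_ac_a(\xi)=-\rho(\xi)\Lambda(w^1)\qquad(\xi\in U),
\]
where $\Lambda(w^1)\in N_{e-1}$. By the choice of $Q$, all $\lambda_a$ vanish. Hence $\Lambda((\theta\otimes\nu)\cdot w^0)=0$ for all $\theta$, $\nu$ and $\Lambda$.

By equivariance, the same holds for every $\GL(N)$-translate of $w^0$, and therefore for $\mathcal{R}w^0=\mathcal{R}w$. So $\nu\mapsto(\theta\otimes\nu)\cdot\mathcal{R}w$ is an equivariant map $N\to\mathcal{W}$ whose composition with every equivariant map $\mathcal{W}\to N$ is zero. Since $\mathcal{W}$ is completely reducible, this map is zero. By \eqref{eq:S} and \eqref{eq:chain} we get $\eta(\nu)\,(\theta\cdot Sw)\circ\pi=0$, and thus $\theta\cdot Sw=0$.
\end{proof}

Putting the three constructions together, we obtain the statement announced in section \ref{sec:back}.

\begin{proposition}
\label{prop:main}
Let $L$ be reductive and let $U$ be a rational $L$-module with $\dim U\geq2$. Then every $A\in\GL(r,\C)$ has a model over $(L,U)$.
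\end{proposition}

\begin{proof}
Take $k$ from proposition \ref{prop:nagata} and $e,e'$ from lemma \ref{lem:mult}. Lemma \ref{lem:equiv} gives a model over $(L,(U^{(e)})^{(e')})$. Now apply proposition \ref{prop:transfer} twice.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\begin{proof}[Proof of theorem \ref{thm:group}]
Choose a Levi decomposition $G=L\ltimes R_u$.

(1) Let $\Phi$ be a formal linearization, and let $K$ be a maximal compact subgroup of $L$. For $\gamma\in K$ put $\phi_\gamma=\Phi^{-1}\circ\gamma\circ\Phi$. If $\gamma=\exp\xi$, this is the flow of $X_\xi$ at time $-1$. As $K$ is the image under $\exp$ of a compact subset of its Lie algebra, the $\phi_\gamma$ are holomorphic and uniformly bounded on a common ball.

Let $\nu$ span the Lie algebra of $R_u$, with $\nu=0$ if $R_u$ is trivial. By theorem \ref{thm:BV} there is a holomorphic $\Psi_0$, tangent to the identity, that linearizes $X_\nu$. Since $K$ preserves $\C\nu$, each $\gamma^{-1}\circ\Psi_0\circ\phi_\gamma$ also linearizes $X_\nu$. The equation $D\Psi\cdot X_\nu=-\nu\Psi$ that expresses this is linear in $\Psi$. It is therefore satisfied by the holomorphic map
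\[
\Psi=\int_K\gamma^{-1}\circ\Psi_0\circ\phi_\gamma\,d\gamma .
\]
This map is tangent to the identity, and $\Psi\circ\phi_\gamma=\gamma\circ\Psi$ for $\gamma\in K$. Since $\nu$ and the Lie algebra of $K$ span $\g$ over $\C$, the map $\Psi$ linearizes the action.

(2) A nilpotent Lie algebra is generated by any complement of its derived algebra. Hence $U=R_u/[R_u,R_u]$ has dimension at least $2$, and it suffices to treat the quotient $L\ltimes U$ of $G$. We may assume that $(M_\delta)$ is increasing and $M_\delta\geq1$. By Baire's theorem there is a $\lambda$ on the unit circle, not a root of unity, such that
\begin{equation}
\label{eq:liouville}
|\lambda^\delta-1|^{-1}>\delta!\,(M_{\delta^2})^{\delta^2}\qquad\text{for infinitely many $\delta$.}
\end{equation}
Take $r=1$, $A=\lambda$ and $f=\sum_{\delta\geq1}v^\delta/(\lambda^\delta-1)$, so that $f\circ A-f$ converges. Let $(V,T)$ be a model of $A$ from proposition \ref{prop:main}, and let $u$ be given by (M2). The Lie algebra of $L$ kills $u$. So \eqref{eq:skew} defines a formally linearizable action with algebraic linear part.

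Suppose that a formal linearization satisfies $\|\Phi_\delta\|\leq M_\delta$ for all large $\delta$. Then $\|\Phi_\delta\|\leq CM_\delta$ for all $\delta$, with some $C\geq 1$. Let $w$ be the series of lemma \ref{lem:skew}. Part (2) of that lemma, with $b=CM_{\kappa\delta}$, and the tameness of $T$ give
\[
\|(Tw)_\delta\|\leq C_1^{\delta+1}(M_{\kappa\delta})^{\kappa\delta}.
\]
On the other hand, $Tw-f=T(w-u)$ is invariant under $A$ by (M1), and hence constant. So $\|(Tw)_\delta\|=|\lambda^\delta-1|^{-1}$ for $\delta\geq1$. This contradicts \eqref{eq:liouville}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:lie}]
The semisimple case is theorem \ref{thm:GS}.

If $[\g,\g]\neq\g$, classical small divisors suffice. Let $\g$ act on $\C^2$ through a one-dimensional quotient, by the multiples of $x\p{x}-\vartheta y\p{y}$. Here $\vartheta>0$ is irrational, and $|a-\vartheta b|<1/(a+b)!$ for infinitely many pairs of positive integers $a,b$. Apply lemma \ref{lem:skew} to
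\[
u=\sum_{a+b\geq2}\frac{x^ay^b}{a-\vartheta b}.
\]
The only formal invariants are the constants, so $w$ diverges for every formal linearization.

Finally, suppose that $[\g,\g]=\g$ and that the radical $\mathfrak{r}$ is not zero. Then $U=\mathfrak{r}/[\mathfrak{r},\mathfrak{r}]$ is not zero, and $\g/[\mathfrak{r},\mathfrak{r}]=\mathfrak{l}\ltimes U$ with $\mathfrak{l}$ semisimple. This quotient is perfect, so $U$ is a nontrivial $\mathfrak{l}$-module and $\dim U\geq2$. Let $L$ be the simply connected group with Lie algebra $\mathfrak{l}$. Theorem \ref{thm:group}(2), applied to $L\ltimes U$ with $M_\delta=\delta!$, gives the required action.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:pair}]
Take $r=2$ and $A(v_1,v_2)=(v_1+v_2,v_2)$. Put $A_1=A_2=\operatorname{diag}(1,2)$, so that $A_3$ has the eigenvalues $1$ and $1/4$. Let the $b_j$ be $3$, $1/3$, $5$ and $1/5$. Then the representation of proposition \ref{prop:nagata} is defined over $\Q$, and $k=6\cdot2+12\cdot3-5=43$.

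For $U=\C^2$, formula \eqref{eq:dim} gives $\dim U^{(e)}=e+2$. We apply proposition \ref{prop:transfer} once, with $L$ trivial and $e=41$, choosing $Q$ and the identification $U^{(41)}\cong\C^{43}$ over $\Q$. This gives a model of $A$ over $(\{1\},\C^2)$ in which a basis of $U$ acts by nilpotent rational matrices. After rescaling this basis, the entries are integers.

Let $\mathrm{B}_\delta$ be the Bernoulli polynomials, and put
\[
f=\sum_{\delta\geq1}v_2^\delta\,\mathrm{B}_\delta(v_1/v_2).
\]
From $\mathrm{B}_\delta(t+1)-\mathrm{B}_\delta(t)=\delta t^{\delta-1}$ we get $f\circ A-f=v_2/(1-v_1)^2$, which converges. So (M2) and lemma \ref{lem:skew} give two commuting vector fields that are simultaneously formally linearizable.

Let $w$ be the series attached to any formal linearization. By (M1) the series $Tw-f$ is invariant under $A$, and so it depends only on $v_2$. The coefficient of $v_1v_2^{2j}$ in $Tw$ is therefore $(2j+1)\mathrm{B}_{2j}(0)$. Since $|\mathrm{B}_{2j}(0)|\geq2(2j)!/(2\pi)^{2j}$ for $j\geq1$, the series $Tw$ diverges. Hence so do $w$ and the linearization.
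\end{proof}

We end with the consequences for groups of germs and for real Lie algebras.

\begin{corollary}
\label{cor:germs}
Let $G$ be as in theorem \ref{thm:group} with $\dim R_u\geq2$, and let $\Gamma\subset G$ be a Zariski dense subgroup. Then $\Gamma$ has an action by germs of biholomorphisms of some $(\C^n,0)$, whose linear part extends to a rational representation of $G$, that is formally but not holomorphically linearizable.
\end{corollary}

\begin{proof}
Take the action of theorem \ref{thm:group}(2) for $M_\delta=\delta!$, and a formal linearization $\Phi$. The maps $\Phi^{-1}\circ\gamma\circ\Phi$ with $\gamma\in G$ converge, because they are compositions of flows of the $X_\xi$. Suppose that $\Psi$ is tangent to the identity and linearizes those with $\gamma\in\Gamma$. Then each homogeneous part of $\Psi\circ\Phi^{-1}$ commutes with $\Gamma$, and hence with $G$. So $\Psi$ linearizes the action of $\g$, and it diverges.
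\end{proof}

For $\Z^2\subset\C^2$ this gives two commuting germs with unipotent linear parts. It also applies to $\SL(d,\Z)\ltimes\Z^d$ for all $d\geq2$, in contrast with the linearization theorem of \cite{CG} for lattices of higher rank.

\begin{remark}
Theorem \ref{thm:lie} also holds for real analytic actions of real Lie algebras. The semisimple case is again in \cite{GS} and \cite{Kus}. Otherwise, regard our example for the complexification as an action on $\mathbb{R}^{2n}$. If $\Phi(z,\bar z)$ were a real analytic linearization, then $\Phi(z,0)$ would be a holomorphic one.
\end{remark}

\end{document}
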